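\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tree}}
\DeclareMathOperator{\opt}{opt}

\title{Smoothed Online Matching in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider online metric matching in $[0,1]^d$ with $n$ adversarial servers and $n$ independent requests. Each request has its own unknown distribution of density at most $1/\sigma$, and the algorithm receives one sample from each distribution. For fixed $\sigma$, Li, Vitercik and Yang obtained a constant competitive ratio in every dimension $d\ne2$. They left open the plane, where the best known ratio was the worst-case bound $\cO(\log n)$. We settle this case. If the algorithm knows which sample belongs to which time step, we achieve the ratio $\cO(\log^{5/2}(2/\sigma))$, independent of $n$. If the samples come as an unordered pool, which suffices in all other dimensions, then the optimal ratio is $\Theta(\sqrt{\log n})$ for every fixed $\sigma\le1/2$. For $d\neq2$, we also improve the dependence on $1/\sigma$ from polynomial to logarithmic. Our algorithms build on an idea of Coester and Umenberger: smoothness forces enough cost on the optimum to pay for working on a net and calling a worst-case algorithm as a black box.
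\end{abstract}

\section{Introduction}

In online metric matching, $n$ servers are placed in a metric space and $n$ requests arrive one at a time. Each request must at once be assigned to an unused server, at a cost equal to their distance. The standard example is the assignment of drivers to passengers. In the worst case, the competitive ratio must grow with $n$ even on a line~\cite{PS23}. The hard instances place their requests very precisely, however, and one may hope for better guarantees when locations are noisy.

Smoothed analysis, introduced by Spielman and Teng~\cite{ST04}, is a way to study this. In a common version, the adversary chooses distributions of bounded density instead of individual inputs~\cite{HRS24}. Coester and Umenberger~\cite{CU25} applied this model to $k$-server, $k$-taxi and chasing small sets. They observed that smooth requests force even the offline optimum to pay some amount $\eta$ per request. An online algorithm can therefore afford to work on an $\eta$-net and run a worst-case algorithm there. The resulting ratios are polylogarithmic in $k$ and the density bound $1/\sigma$.

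\subparagraph{Smoothed Online Matching.}
For matching, such a net has at least $n$ points, so a direct application does not remove the dependence on $n$. Li, Vitercik and Yang~\cite{LVY26} remarked that the technique gives no improvement for this problem. They instead gave the algorithm one sample from each request distribution and analyzed algorithms on a hierarchy of grids. For independent smooth requests in $[0,1]^d$ with $d\ne2$, their ratio is polynomial in $d$ and $1/\sigma$ and independent of $n$. In the plane, they did not improve on the $\cO(\log n)$ ratio that Gupta and Lewi~\cite{GL12} achieve for adversarial requests, and they posed closing this gap as an open problem. The plane is, of course, the relevant case for drivers and passengers.

The difficulty is already visible for uniformly random points. Each of the $\Theta(\log n)$ distance scales has imbalances that cost about $\sqrt n$ to repair, so an algorithm that treats the scales separately pays $\sqrt n\log n$. The optimum pays only $\Theta(\sqrt{n\log n})$, because repairs at different scales partly cancel~\cite{AKT84}. An online algorithm that wants the same savings must plan repairs at many scales together, although different regions may stop receiving requests at very different times.

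We show that this is possible if the samples carry time stamps, and impossible if they do not. We follow the plan of~\cite{CU25}, with two additions. First, we prove a lower bound on the optimum that collects a contribution from all scales and adapts to the local density of requests. Second, we use this budget to move a small number of requests between net points before they reach the black box. These moves are planned in batches, which is where the cancellation takes place.

\subparagraph{Further Related Work.}
For adversarial requests in general metrics, the deterministic competitive ratio is $2n-1$~\cite{KP93,KMV94}. For randomized algorithms, Bansal et al.~\cite{BBGN14} proved an upper bound of $\cO(\log^2n)$ and Meyerson et al.~\cite{MNP06} a lower bound of $\Omega(\log n)$. On the line, Peserico and Scquizzato~\cite{PS23} proved a lower bound of $\Omega(\sqrt{\log n})$.

Identically distributed requests are much better understood. Gupta et al.~\cite{GGPW19} obtained the ratio $\cO((\log\log\log n)^2)$ for a known distribution. Constant ratios followed for uniform points~\cite{Kan22} and for smooth distributions in dimension at least three~\cite{YY26}. Very recently, constant ratios were obtained for all metrics~\cite{FK26,FMV26,Const26}, even when the distribution is unknown~\cite{Har26,FK26}. These results do not cover distributions that change over time. Our lower bound shows that the guarantee for unknown distributions cannot be extended to that setting, even for smooth requests in the plane.

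\subsection{Preliminaries}

We use the Euclidean norm $|\cdot|$ on $[0,1]^d$. We write $A\lesssim B$ for $A=\cO(B)$, where hidden constants depend only on $d$. The symbol $\log$ denotes the binary logarithm.

\subparagraph{Smooth Instances.}
An instance consists of $n$ servers, which are known in advance, and unknown distributions $D_1,\dots,D_n$. The requests $r_t\sim D_t$ are independent and arrive in the order $t=1,\dots,n$.

\begin{definition}
An instance is $\sigma$-smooth, for $\sigma\in(0,1]$, if each $D_t$ has a density $f_t\le1/\sigma$ on $[0,1]^d$.
\end{definition}

\subparagraph{Samples.}
Before the first request, samples $s_t\sim D_t$ are drawn independently of each other and of the requests. With \emph{time-stamped samples}, the algorithm receives the sequence $(s_1,\dots,s_n)$. With \emph{pooled samples}, it receives only the unordered set.

\subparagraph{Competitive Ratio.}
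Let $\opt$ be the expected cost of a minimum-cost perfect matching between the servers and the realized requests. An algorithm is $c$-competitive if its expected cost is at most $c\cdot\opt$ on every instance under consideration. There is no additive constant.

\subparagraph{Transport Norm.}
For a signed measure $\nu$ of total mass zero, let $\|\nu\|$ be the minimum cost of transporting its positive part to its negative part. By Kantorovich duality, $\|\nu\|=\sup_\varphi\int\varphi\,d\nu$, where $\varphi$ ranges over the $1$-Lipschitz functions. If $\nu$ is an integer combination of point masses, the minimum is attained by a matching. We write
\[
R=\sum_t\delta_{r_t},\qquad S=\sum_t\delta_{s_t},\qquad N=R-S,\qquad \mu=\sum_tD_t,\qquad \Phi=\E\|N\|.
\]
The triangle inequality gives $\Phi\le2\opt$. For a set $I$ of time steps, $N_I$ and $\mu_I$ denote the sums restricted to $t\in I$. By independence, every fixed $I$ and every fixed region $A$ satisfy
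\begin{equation}\label{eq:var}
\E\,N_I(A)^2\le2\mu_I(A).
\end{equation}

\subparagraph{Cells.}
The \emph{cells of level $j$} are the half-open dyadic cubes of side $2^{-j}$ in $[0,1)^d$. A cell $Q$ has side $\ell_Q$ and parent $Q^+$, and $U_Q$ is the uniform probability measure on $Q$. We measure imbalances by
\[
\|\nu\|_j=2^{-j}\sum_{Q\text{ of level }j}|\nu(Q)|,\qquad \|\nu\|_\tr=\sum_{j\ge1}\|\nu\|_j .
\]
Note that $\|\delta_x-\delta_y\|_\tr\le2\ell_Q$ whenever $x,y\in Q$.

\subsection{Our Results}

Our main theorem gives a ratio independent of $n$ in the plane.

\begin{theorem}[Time-Stamped Samples]\label{thm:main}
For known $\sigma$, there is a randomized algorithm with time-stamped samples that is $\cO(\log^{5/2}(2/\sigma))$-competitive on $\sigma$-smooth instances in $[0,1]^2$.
\end{theorem}

For pooled samples, we use the first algorithm of~\cite{LVY26} with a random shift and a larger branching factor. The main new ingredient is our bound on the optimum.

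\begin{theorem}[Pooled Samples]\label{thm:pooled}
There is a randomized algorithm with pooled samples whose competitive ratio on $\sigma$-smooth instances in $[0,1]^d$ is $\cO(\sqrt{\log n}+\log(2/\sigma))$ for $d=2$, and $\cO(\log(2/\sigma))$ for every fixed $d\ne2$. It does not need to know $\sigma$.
\end{theorem}

The term $\sqrt{\log n}$ cannot be avoided. Thus, the plane is the only dimension in which pooled samples do not yield a constant ratio.

\begin{theorem}[Lower Bound]\label{thm:LB}
Every randomized algorithm with pooled samples has competitive ratio $\Omega(\sqrt{\log n})$ on $\frac12$-smooth instances in $[0,1]^2$. This holds even under the promise that $\frac1n\sum_tD_t$ is exactly the uniform distribution.
\end{theorem}

These theorems determine the dependence on $n$ for both kinds of samples. We do not claim that the dependence on $\sigma$ is optimal.

\subsection{Organization}
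Section~\ref{sec:construction} describes the algorithms and proves Theorems~\ref{thm:main} and~\ref{thm:pooled}, assuming a lower bound on the offline cost. That bound is proved in Section~\ref{sec:offline}. Section~\ref{sec:LB} contains the proof of Theorem~\ref{thm:LB}.

\section{Basic Construction}\label{sec:construction}

As in~\cite{YY26,LVY26}, we let the samples stand in for the servers. We compute a minimum-cost matching between samples and servers, and whenever we assign a request to a sample, we use that sample's partner. Since $S$ and $R$ have the same distribution, this adds at most $\opt$ to the expected cost. It therefore suffices to match the requests to the samples and to compare the cost with $\Phi$.

Next, we replace every point $x$ by $(x+\omega)/2$, for a single uniformly random \emph{shift} $\omega\in[0,1]^d$. This halves all distances and divides the smoothness parameter by $2^d$. In this section, all notation, including $\sigma$, refers to the shifted instance. The value of $\Phi$ does not depend on $\omega$. Let $\Lambda=\lceil\log(2/\sigma)\rceil$.

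When $r_t$ arrives, we choose a \emph{proxy} $r_t'$, pass it to a worst-case algorithm, and match $r_t$ to the sample that this algorithm selects. With pooled samples we always take $r'_t=r_t$. With time-stamped samples, the proxies are chosen as described in Section~\ref{sec:transfers}.

\subsection{Reduction to a Worst-Case Algorithm}

We first state what smoothness forces the optimum to pay. For $d=2$, define
\[
J=\left\lfloor\tfrac12\log n\right\rfloor,\qquad H_j=2^{-j}\sum_{Q\text{ of level }j}\sqrt{\mu(Q)} .
\]
The Cauchy--Schwarz inequality and the bound $\mu(Q)\le n\ell_Q^2/\sigma$ give
\begin{equation}\label{eq:H}
\sqrt n= H_0\ge H_1\ge H_2\ge\dots\ge\sqrt{\sigma n}.
\end{equation}

\begin{proposition}\label{prop:opt}
There is an absolute integer constant $c_0$ such that every $\sigma$-smooth instance satisfies the following.
\begin{enumerate}
\item[(a)] $\Phi\gtrsim n(\sigma/n)^{1/d}$. If $d=1$, then also $\Phi\gtrsim\sigma\sqrt n$.
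\item[(b)] If $d=2$ and $c_0\Lambda\le j\le J-\Lambda$, then $\Phi\gtrsim\sqrt j\,H_j$.
\end{enumerate}
\end{proposition}

The proof is deferred to Section~\ref{sec:offline}.

Our black box is the Random-Subtree algorithm of Gupta and Lewi~\cite{GL12}. We use the following consequence of \cite[Lemma~3.2]{LVY26}. Consider a complete $\Delta$-ary tree whose edge lengths decrease by a factor $\alpha\ge2(1+\ln\Delta)$ per level, with $n$ servers and a fixed sequence of $n$ requests at its leaves. The expected cost of Random-Subtree is at most $6(1+\ln\Delta)\sum_ve_vx_v$. Here $v$ ranges over the non-root nodes, $e_v$ is the length of the edge above $v$, and $x_v$ is the positive part of the number of requests minus the number of servers below $v$.

\begin{lemma}\label{lem:tree}
There is an online algorithm that matches any fixed sequence of $n$ proxies to $n$ distinct samples at expected cost $\cO(\|R'-S\|_\tr)$, where $R'=\sum_t\delta_{r_t'}$.
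\end{lemma}
\begin{proof}
Let $\alpha$ be a power of two with $\alpha\ge2(1+d\ln\alpha)$. Run Random-Subtree on the tree of cells of side $1,\alpha^{-1},\alpha^{-2},\dots$, where the edge above $Q$ has length $\alpha\ell_Q$. Cut off the tree at a depth at which all samples lie in different leaves. The expected cost in the tree is $\cO(\|R'-S\|_\tr)$, and points in different leaves are at Euclidean distance at most $\sqrt d$ times their tree distance.

Now suppose that a proxy $r'$ is matched to a sample $s\neq r'$ in its own leaf, which happens at most once per leaf. The largest cell $Q$ that contains $r'$ but not $s$ lies in this leaf and contains no sample. It contributes at least $\ell_Q\ge|r'-s|/(2\sqrt d)$ to $\|R'-S\|_\tr$, which pays for this match.
\end{proof}

The samples are distinct almost surely, and our proxies will not depend on the random choices of the black box. Hence the expected cost of matching the requests to the samples is
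\begin{equation}\label{eq:cost}
\cO\Big(\E\sum_t|r_t-r_t'|+\E\|R'-S\|_\tr\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pooled}]
With $r_t'=r_t$, we have to bound $\sum_j\E\|N\|_j$. We have
\begin{equation}\label{eq:levels}
\E\|N\|_j\lesssim\min\big\{\Phi,\ n2^{-j},\ \sqrt n\,2^{j(d/2-1)}\big\}.
\end{equation}
For the first bound, note that the shift puts the endpoints $x,y$ of an edge of an optimal matching into different cells of level $j$ with probability at most $\sqrt d\,2^j|x-y|$. The second bound is trivial. The third follows from~\eqref{eq:var} and Cauchy--Schwarz.

Let $j^*=0$ if $d=1$, and $j^*=(\log n)/d$ if $d\ge3$. By \eqref{eq:levels} and Proposition~\ref{prop:opt}(a), we have $\E\|N\|_j\lesssim\Phi\min\{1,\sigma^{-1}2^{-|j-j^*|/2}\}$. These bounds sum to $\cO(\Lambda\Phi)$.

For $d=2$, call $j$ a \emph{middle level} if $c_0\Lambda<j\le J-\Lambda$. The levels $j>J+\Lambda$ contribute $\cO(n2^{-J-\Lambda})=\cO(\sigma\sqrt n)=\cO(\Phi)$ in total. Only $\cO(\Lambda)$ other levels are not middle levels, so
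\begin{equation}\label{eq:outer}
\sum_{j\text{ not middle}}\E\|N\|_j\lesssim\Lambda\Phi .
\end{equation}
For each fixed shift, \eqref{eq:var} gives $\E\|N\|_j\le\sqrt2H_j$. By Proposition~\ref{prop:opt}(b),
\begin{equation}\label{eq:middle}
\E\|N\|_j\lesssim\Phi/\sqrt j\qquad\text{for every middle level }j.
\end{equation}
The middle levels therefore contribute $\cO(\sqrt J\,\Phi)$.
\end{proof}

\subsection{Transfers on a Net}\label{sec:transfers}

From now on, $d=2$ and the samples are time-stamped. We choose proxies that remove most of the imbalance at the middle levels. Until Section~\ref{sec:together}, the shift is fixed.

\subparagraph{Bands.}
Let $\Gamma=8\Lambda+\lceil32\log(J+2)\rceil$ and $a_0=c_0\Lambda$. As long as $J-a_i\ge2\Gamma$, set
\[
a_{i+1}=a_i+\min\{a_i,\lfloor(J-a_i)/5\rfloor\},
\]
and call the range of levels $(a_i,a_{i+1}]$ a \emph{band}. Let $\beta\le J$ be the number of bands. If $\beta=0$, we use $r'_t=r_t$ throughout. Otherwise, each time step is assigned to a band, independently and uniformly at random. All bands observe all requests, but only the assigned band chooses the proxy.

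Fix a band $(a,b]$, and write $h=b-a$ and $\gamma=J-b$. By construction,
\begin{equation}\label{eq:params}
h\le\gamma/4,\qquad 2^{-\gamma/8}\le2^{-\Gamma/8}\le\sigma/J^4 .
\end{equation}
We call the cells of level $a$ \emph{blocks} and the cells of level $b$ \emph{sites}. The centers of the sites form the net on which this band works.

\subparagraph{Deadlines.}
Let $\rho=\lceil2^{3\gamma/2}\rceil$. The \emph{deadline} $\tau_q$ of a site $q$ is the largest $t\ge1$ such that at least $\rho$ of the samples $s_{t+1},\dots,s_n$ lie in $q$. If there is no such $t$, then $\tau_q=0$. For a cell $Q$ of level at most $b$, let $\tau_Q$ be the latest deadline of a site in $Q$, and let $w(Q)$ be the center of a site attaining it. Ties are broken in a fixed order.

For $t\ge1$, the event $\{\tau_Q\ge t\}$ is determined by $s_{t+1},\dots,s_n$. In particular, it is independent of the requests and samples up to time $t$. At most $\rho$ samples with $t>\tau_q$ lie in $q$, so
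\begin{equation}\label{eq:late}
\E\sum_{t>\tau_q}D_t(q)=\E\sum_{t>\tau_q}\one[s_t\in q]\le\rho .
\end{equation}

\subparagraph{Batches.}
Each cell passes its imbalance to its parent at the times obtained by truncating the binary expansion of its deadline. In this way, many cells act at the same time. Formally, for $1\le T\le n$, let $L_T$ be the largest power of two dividing $T$, and let
\[
I_T=(T-L_T,T],\qquad \cF_T=\{Q\text{ of level in }(a,b]:\ T\le\tau_Q<T+L_T\}.
\]
For each $Q$, the intervals $I_T$ with $Q\in\cF_T$ partition $(0,\tau_Q]$. There is one for each nonzero binary digit of $\tau_Q$, so their number is $\cO(J)$. The family $\cF_T$ is determined by $s_{T+1},\dots,s_n$ and is thus independent of $N_{I_T}$.

After serving $r_T$, the band forms, for each block $P$, the \emph{batch}
\[
C_{T,P}=\sum_{Q\in\cF_T,\ Q\subset P}N_{I_T}(Q)\,\big(\delta_{w(Q)}-\delta_{w(Q^+)}\big).
\]
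It computes a minimum-cost matching from the positive part of $C_{T,P}$ to the negative part. For each edge $(x,y)$, it stores a \emph{transfer} $(x,y)$ at the site with center $x$. This site has deadline at least $T$, since $\tau_{Q^+}\ge\tau_Q\ge T$ for all $Q\in\cF_T$.

\subparagraph{Proxies.}
Suppose that time $t$ is assigned to this band. If the site containing $r_t$ stores a transfer $(x,y)$, we \emph{execute} one such transfer: we delete it and set $r_t'=y$. Otherwise we set $r_t'=r_t$.

\medskip
This completes the description of the algorithm. Let $X_{a,b}=\sum_{T,P}\|C_{T,P}\|$ be the total length of the transfers of the band $(a,b]$.

\begin{lemma}\label{lem:residual}
We have
\[
\E\sum_t|r_t-r_t'|+\E\|R'-S\|_\tr\ \lesssim\sum_{j\text{ in no band}}\E\|N\|_j+\sum_{\text{bands }(a,b]}\big(H_a+\E X_{a,b}\big).
\]
\end{lemma}
\begin{proof}
For a band $(a,b]$, consider the ideal correction
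\[
C^*=\sum_{Q\text{ of level in }(a,b]}N(Q)\big(\delta_{w(Q)}-\delta_{w(Q^+)}\big)=\sum_{\text{sites }q}N(q)\delta_{w(q)}-\sum_{\text{blocks }P}N(P)\delta_{w(P)} .
\]
The contribution of this band to $R'-R$ is $-C^*+E_1+E_2+E_3$, where
\begin{align*}
E_1&=\sum_{(x,y)\text{ executed at time }t}(\delta_x-\delta_{r_t}),\\
E_2&=\sum_{Q\text{ of level in }(a,b]}N_{(\tau_Q,n]}(Q)\big(\delta_{w(Q)}-\delta_{w(Q^+)}\big),\\
E_3&=\sum_{(x,y)\text{ never executed}}(\delta_x-\delta_y).
\end{align*}
We bound these four terms in turn.

\emph{The ideal correction.}
For $j\le a$ we have $\|C^*\|_j=0$. On cells of level $j\in(a,b]$, the measure $N-C^*$ agrees with $\sum_PN(P)\delta_{w(P)}$. Thus $\sum_{a<j\le b}\|N-C^*\|_j\le\|N\|_a$. Moreover, $\sum_{j>b}\|C^*\|_j\le\|N\|_a+\|N\|_b$. Both bounds have expectation $\cO(H_a)$. Since the bands are disjoint,
\[
\E\Big\|N-\sum_{\text{bands}}C^*\Big\|_\tr\lesssim\sum_{j\text{ in no band}}\E\|N\|_j+\sum_{\text{bands }(a,b]}H_a .
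\]

\emph{Rounding to the net.}
Every transfer has length at least $2^{-b}$. If $r_t$ executes $(x,y)$, then $r_t$ and $x$ share a site. Hence $|r_t-r_t'|$ and $\|\delta_x-\delta_{r_t}\|_\tr$ are both at most $2|x-y|$. So this band's share of $\sum_t|r_t-r'_t|$ and the norm $\|E_1\|_\tr$ are both at most $2X_{a,b}$.

\emph{Imbalance after the deadline.}
The variables $\one[t>\tau_Q]\,(\one[r_t\in Q]-\one[s_t\in Q])$ are martingale differences when read in the order $t=n,\dots,1$. A cell $Q$ contains $4^b\ell_Q^2$ sites, so \eqref{eq:late} gives
\[
\E\,N_{(\tau_Q,n]}(Q)^2\le2\,\E\sum_{t>\tau_Q}D_t(Q)\le2\rho\,4^b\ell_Q^2 .
\]
Using \eqref{eq:params} and \eqref{eq:H}, we obtain
\[
\E\|E_2\|_\tr\lesssim\sum_Q\ell_Q^2\,2^b\sqrt\rho= h2^b\sqrt\rho\lesssim J\sqrt n\,2^{-\gamma/4}\le\sigma\sqrt n\le H_a .
\]

\emph{Unexecuted transfers.}
Let $O_q$ be the total number of transfers ever stored at the site $q$. It is at most the sum of $|N_{I_T}(Q)|$ over the pairs $(T,Q)$ such that $Q\in\cF_T$ and $q$ contains $w(Q)$ or $w(Q^+)$. Each site has $\cO(J^2)$ such pairs, and each pair belongs to at most two sites. By Cauchy--Schwarz, \eqref{eq:var} and the independence of $\cF_T$ and $N_{I_T}$,
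\[
\sum_q\E\,O_q^2\lesssim J^2\,\E\sum_T\sum_{Q\in\cF_T}\mu_{I_T}(Q)\le J^2hn\le J^3n .
\]
If $\tau_q=0$, then $O_q=0$. Otherwise, all transfers at $q$ are stored by time $\tau_q$, and exactly $\rho$ later samples lie in $q$. Let $Y_t$ indicate that $r_t\in q$ and that $t$ is assigned to this band, and put
\[
M_q=\sum_{t>\tau_q}\big(\one[s_t\in q]-\beta Y_t\big).
\]
This is again a sum of martingale differences in reverse time, and \eqref{eq:late} gives $\E M_q^2\le(1+\beta)\rho\le2\beta\rho$. If $\tau_q\ge1$, there are $\sum_{t>\tau_q}Y_t=(\rho-M_q)/\beta$ opportunities to execute a transfer at $q$ after the deadline. Since $\max\{z-c,0\}\le z^2/(4c)$ for $c>0$, the number of transfers left at $q$ is at most
\[
\max\Big\{O_q+\frac{|M_q|}\beta-\frac\rho\beta,\ 0\Big\}\le\frac{\beta O_q^2}{2\rho}+\frac{M_q^2}{2\beta\rho}.
\]
Summing over the $4^b$ sites, $\cO(J^4n/\rho+4^b)$ transfers are left in expectation. Each has both endpoints in one block. By \eqref{eq:params},
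\[
\E\|E_3\|_\tr\lesssim2^{-a}\Big(\frac{J^4n}{\rho}+4^b\Big)\lesssim\sqrt n\,\big(J^42^{h-\gamma/2}+2^{h-\gamma}\big)\lesssim\sigma\sqrt n\le H_a.\qedhere
\]
\end{proof}

\subsection{Length of the Transfers}

We next show that a band of $h$ levels pays for only about $\sqrt h$ of them. The source of the cancellation is the following local form of the upper bound of Ajtai, Koml\'os and Tusn\'ady~\cite{AKT84}. Bounding transport cost by the second moment of a flow is a standard method; see~\cite{AST19,BL21}.

\begin{lemma}\label{lem:flow}
For every fixed finite family $\cF$ of cells of positive level and every fixed set $I$ of time steps,
\[
\E\Big\|\sum_{Q\in\cF}N_I(Q)(U_Q-U_{Q^+})\Big\|\lesssim\int\Big(\sum_{Q\in\cF:\,x\in Q^+}\frac{\mu_I(Q)}{\ell_Q^2}\Big)^{1/2}dx .
\]
\end{lemma}
\begin{proof}
Let $Q'$ be a child of $Q^+$ and write $Q=Q'+v$. For a smooth function $\varphi$,
\[
\int\varphi\,d(U_Q-U_{Q'})=\int\Big\langle\nabla\varphi(x),\ \frac v{\ell_Q^2}\int_0^1\one[x\in Q'+\theta v]\,d\theta\Big\rangle\,dx .
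\]
Averaging over the four children gives a vector field $V_Q$, supported on $Q^+$, with $|V_Q|\le\sqrt2/\ell_Q$ and $\int\varphi\,d(U_Q-U_{Q^+})=\int\langle\nabla\varphi,V_Q\rangle$. Put $K(y,x)=\sum_{Q\in\cF:\,y\in Q}V_Q(x)$. By duality, in which smooth test functions suffice, the norm in the statement is at most
\[
\int\Big|\sum_{t\in I}\big(K(r_t,x)-K(s_t,x)\big)\Big|\,dx .
\]
The sum defining $K(y,x)$ has at most one term per level, and the bounds $\sqrt2/\ell_Q$ form a geometric sequence. Therefore
\[
|K(y,x)|^2\le8\sum_{Q\in\cF}\ell_Q^{-2}\,\one[y\in Q,\ x\in Q^+].
\]
For fixed $x$, the summands indexed by $t$ are independent and have mean zero. Bounding the first moment of their sum by the square root of its second moment proves the lemma.
\end{proof}

Splitting the work into many batches weakens the cancellation. Here smoothness helps a second time: a batch with a short interval $I_T$ involves only requests that arrive shortly before their site's deadline or after it, and there are few such requests.

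\begin{lemma}\label{lem:length}
Every band $(a,b]$ satisfies $\E X_{a,b}\lesssim\Lambda^{3/2}\sqrt{b-a}\;H_a$.
\end{lemma}
\begin{proof}
Fix a block $P$ of side $\ell$, and restrict the families $\cF_T$ to cells in $P$. Fix also a power of two $L\le n$. Until the last step, $T$ ranges over the at most $n/L$ times with $L_T=L$. Their intervals $I_T$ are disjoint, and so are their families $\cF_T$.

For $x\in P$, let $\tau(x)$ be the deadline of the site containing $x$. Define
\[
g_T(x)=\one[\tau(x)<T+L]\sum_{t\in I_T}f_t(x),\qquad m_L=\frac1{n\ell^2}\,\E\sum_T\int_Pg_T .
\]
The function $g_T$ is determined by $s_{T+1},\dots,s_n$. It is at most $L/\sigma$, and $\mu_{I_T}(A)=\int_Ag_T$ for every subset $A$ of a cell in $\cF_T$. A time $t$ contributes to $\sum_Tg_T(x)$ only if $t>\tau(x)-2L$. Together with \eqref{eq:late}, this gives
\begin{equation}\label{eq:mL}
m_L\le\frac{\mu(P)}{n\ell^2}\le\frac1\sigma\qquad\text{and}\qquad m_L\le\frac{2L}{\sigma n}+\frac{\rho4^b}n\lesssim\frac L{\sigma n}+2^{-\gamma/2}.
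\end{equation}
Let $\psi(m)=\sqrt{m\ln(e/(\sigma m))}$, with $\psi(0)=0$. This function is increasing on $[0,1/\sigma]$ and is at least $\sqrt m$ there. We claim that
\begin{equation}\label{eq:oneL}
\E\sum_T\|C_{T,P}\|\lesssim\ell^2\sqrt{hn}\;\psi(m_L).
\end{equation}
If $m_L=0$, the batches vanish almost surely, so assume $m_L>0$. Put $e_Q=\delta_{w(Q)}-U_Q$, so that $\|e_Q\|\le\sqrt2\ell_Q$. Split $C_{T,P}=C_T'+C_T''$ into
\[
C_T'=\sum_{Q\in\cF_T}N_{I_T}(Q)(U_Q-U_{Q^+}),\qquad C_T''=\sum_{Q\in\cF_T}N_{I_T}(Q)(e_Q-e_{Q^+}).
\]

\emph{The term $C_T'$.}
Let $g_T^*(x)$ be the supremum of the averages of $g_T$ over the cells in $P$, including $P$, that contain $x$. Let $k_T(x)$ be the number of cells $Q\in\cF_T$ with $x\in Q^+$. Then $\sum_Tk_T(x)\le4h$, and each cell counted by $k_T(x)$ has $\mu_{I_T}(Q)/\ell_Q^2\le4g_T^*(x)$. We apply Lemma~\ref{lem:flow} conditionally on $s_{T+1},\dots,s_n$, and then Cauchy--Schwarz:
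\[
\E\sum_T\|C_T'\|\lesssim\E\sum_T\int_P\sqrt{k_T\,g_T^*}\le\sqrt{4h\ell^2}\,\Big(\E\sum_T\int_Pg_T^*\Big)^{1/2}.
\]
The set $\{g_T^*>\lambda\}$ is a disjoint union of cells on which the average of $g_T$ exceeds $\lambda$. Its area is therefore at most $\lambda^{-1}\int_Pg_T$. It is empty for $\lambda\ge L/\sigma$, and for $\lambda\le Lm_L$ we bound its area by $\ell^2$. Integrating over $\lambda$ yields
\[
\int_Pg_T^*\le Lm_L\ell^2+\ln\Big(\frac1{\sigma m_L}\Big)\int_Pg_T .
\]
Hence $\E\sum_T\int_Pg_T^*\le n\ell^2\psi(m_L)^2$, as required for \eqref{eq:oneL}.

\emph{The term $C_T''$.}
For $Q\in\cF_T$, let $Q^\circ$ be $Q$ with its children in $\cF_T$ removed. Collecting terms gives
\[
C_T''=\sum_{Q\in\cF_T}N_{I_T}(Q^\circ)\,e_Q-\sum_{Q\in\cF_T,\ Q^+\notin\cF_T}N_{I_T}(Q)\,e_{Q^+}.
\]
Since deadlines are monotone under inclusion, the cells of $\cF_T$ that contain a given point have consecutive levels. So the sets $Q^\circ$ in the first sum are disjoint, and so are the cells $Q$ in the second. By \eqref{eq:var}, applied conditionally as before, and Cauchy--Schwarz,
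\[
\E\sum_T\|C_T''\|\lesssim\E\sum_T\Big(\sum_{Q\in\cF_T}\ell_Q^2\Big)^{1/2}\Big(\int_Pg_T\Big)^{1/2}\le\sqrt{h\ell^2}\,\sqrt{n\ell^2m_L}.
\]
This proves \eqref{eq:oneL}.

\emph{Summing over $L$ and $P$.}
On $[0,1/\sigma]$ we have both $\psi(m)\le\psi(\max\{m,\sigma\})\lesssim\sqrt{\Lambda(m+\sigma)}$ and $\psi(m)\le\sqrt2\,(m/\sigma)^{1/4}$. We use the first estimate for the $\cO(\Lambda)$ values $L>\sigma^4n$, and the second for the rest. By \eqref{eq:mL} and \eqref{eq:params},
\begin{align*}
\sum_{L>\sigma^4n}\psi(m_L)&\lesssim\Lambda^{3/2}\bigg(\sqrt{\frac{\mu(P)}{n\ell^2}}+\sqrt\sigma\bigg),\\
\sum_{L\le\sigma^4n}\psi(m_L)&\lesssim\sum_{L\le\sigma^4n}\Big(\frac L{\sigma^2n}\Big)^{1/4}+J\,2^{-\gamma/8}\sigma^{-1/4}\lesssim\sqrt\sigma .
\end{align*}
The batches of $P$ thus have expected total norm $\cO\big(\Lambda^{3/2}\sqrt h\,(\ell\sqrt{\mu(P)}+\ell^2\sqrt{\sigma n})\big)$. Summing over the blocks gives $\cO(\Lambda^{3/2}\sqrt h\,(H_a+\sqrt{\sigma n}))$, and \eqref{eq:H} finishes the proof.
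\end{proof}

\subsection{Putting the Pieces Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there are no bands, then $J<c_0\Lambda+2\Gamma$. This implies $J=\cO(\Lambda)$, and Theorem~\ref{thm:pooled} gives the ratio $\cO(\Lambda)$. So assume that there is at least one band. Then $J-\Lambda\ge\max\{J/2,c_0\Lambda\}$, and Proposition~\ref{prop:opt}(b) with $j=J-\Lambda$ gives $\Phi\gtrsim\sqrt{\sigma nJ}$.

Every middle level that lies in no band is larger than $J-2\Gamma$. Averaging over the shift and using \eqref{eq:outer} and \eqref{eq:middle},
\[
\sum_{j\text{ in no band}}\E\|N\|_j\lesssim\Lambda\Phi+\sum_{J-2\Gamma<j\le J}\frac\Phi{\sqrt j}\le\Big(\Lambda+\frac{4\Gamma}{\sqrt J}\Big)\Phi\lesssim\Lambda\Phi .
\]
By \eqref{eq:cost} and Lemmas~\ref{lem:residual} and~\ref{lem:length}, it remains to show that $\sum_{\text{bands}}\sqrt h\,H_a\lesssim\Lambda\Phi$ for every shift. Proposition~\ref{prop:opt}(b) applies with $j=a$ for every band $(a,b]$.

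First consider the bands with $h=a$. The value of $a$ doubles from each to the next. At most $\Lambda$ of them have $a>\sigma J$, and each of these contributes $\sqrt aH_a\lesssim\Phi$. Those with $a\le\sigma J$ contribute at most $\sum\sqrt{an}\lesssim\sqrt{\sigma Jn}\lesssim\Phi$ together.

The other bands have $h=\lfloor(J-a)/5\rfloor<a$. Then $a>J/6$, so $H_a\lesssim\Phi/\sqrt J$. Since $J-a$ decreases geometrically along these bands, they satisfy $\sum\sqrt h\lesssim\sqrt J$ and contribute $\cO(\Phi)$.

The expected total cost is therefore $\opt+\cO(\Lambda^{5/2}\Phi)=\cO(\Lambda^{5/2})\opt$.
\end{proof}

\section{Bounding Offline Cost}\label{sec:offline}

\subsection{A Single Scale}

Part (a) of Proposition~\ref{prop:opt} is the volume argument of~\cite{CU25}, together with a separate argument for the line. Bounds of this kind for matching also appear in~\cite{YY26,LVY26}.

\begin{proof}[Proof of Proposition~\ref{prop:opt}(a)]
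Let $\eta=\frac12(\sigma/2n)^{1/d}$. A request lies within distance $\eta$ of some sample with probability at most $n(2\eta)^d/\sigma=1/2$. Hence $\Phi\ge n\eta/2$.

For $d=1$, the variables $r_t-s_t$ are independent and symmetric, and $|r_t-s_t|\ge\sigma/4$ with probability at least $1/2$. The test function $\varphi(x)=x$ and Khintchine's inequality give
\[
\Phi\ge\E\Big|\sum_t(r_t-s_t)\Big|\gtrsim\E\Big(\sum_t(r_t-s_t)^2\Big)^{1/2}\ge\frac1{\sqrt n}\sum_t\E|r_t-s_t|\gtrsim\sigma\sqrt n.\qedhere
\]
\end{proof}

\subsection{All Scales in the Plane}

For part (b), we construct a Lipschitz function that is correlated with a random sign at \emph{each} point of a grid. Because the guarantee holds point by point, it can be combined with arbitrary local densities. As in the proofs of the lower bound of~\cite{AKT84} given in~\cite{AST19,BL21}, we start with a regularized logarithmic potential and then make it Lipschitz. We do this by a monotone operation, which makes the loss easy to control.

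\begin{lemma}\label{lem:test}
Let $j\ge1$, let $V=\{1,\dots,2^j\}^2$, and let $(\varepsilon_v)_{v\in V}$ be independent uniform signs. There is a $1$-Lipschitz function $g\colon\R^2\to[-2^{j/2},2^{j/2}]$, determined by the signs, such that $\E[\varepsilon_xg(x)]\ge c\sqrt j$ for every $x\in V$. Here $c>0$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $B=2^{j/2}$ and $\lambda=2C\sqrt j$, where $C\ge2$ is a large absolute constant. Define
\[
G(z)=\ln\frac{B^2+|z|^2}{1+|z|^2},\qquad F(y)=\sum_{v\in V}\varepsilon_vG(y-v),\qquad \underline F(z)=\min_{y\in V}\big(F(y)+\lambda|z-y|\big).
\]
Let $g$ be $\underline F/\lambda$, truncated to $[-B,B]$. It is $1$-Lipschitz. Since $G\ge0$, its values are nondecreasing in every sign.

Fix $x\in V$. We claim that with probability at least $3/4$,
\begin{equation}\label{eq:good}
|F(x)|\le CB\qquad\text{and}\qquad F(y)\ge F(x)-\lambda|y-x|\quad\text{for all }y\in V.
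\end{equation}
We use the bounds $|\nabla G(z)|\le2/|z|$ and $\|\nabla^2G(z)\|_{\mathrm{op}}\le4/|z|^2$. We also use
\begin{equation}\label{eq:logsum}
\sum_{z\in\Z^2}\ln^2\Big(1+\frac{\theta^2}{1+|z|^2}\Big)\lesssim\theta^2\qquad(\theta\ge1),
\end{equation}
which follows by comparison with $\int_{\R^2}\ln^2(1+\theta^2/|z|^2)\,dz=\cO(\theta^2)$. By \eqref{eq:logsum}, $\E F(x)^2\lesssim B^2$. So the first condition in \eqref{eq:good} fails with probability $\cO(1/C^2)$.

For $y\in V\setminus\{x\}$, write
\[
F(y)-F(x)=\Big\langle y-x,\sum_{v:\,|v-x|>2|y-x|}\varepsilon_v\nabla G(x-v)\Big\rangle+\sum_v\varepsilon_v\,c_{y,v},
\]
which defines deterministic coefficients $c_{y,v}$. As $y$ varies, the vector sums are partial sums of a single sequence of independent centered vectors, ordered by decreasing $|v-x|$. Their total variance is at most $\sum_{v\ne x}4/|v-x|^2\lesssim j$. By Kolmogorov's maximal inequality, all these sums have length at most $C\sqrt j$, except with probability $\cO(1/C^2)$.

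Next we show that $\sum_vc_{y,v}^2\lesssim|y-x|^2$. If $|v-x|>2|y-x|$, Taylor's theorem gives $|c_{y,v}|\le8|y-x|^2/|v-x|^2$, and the squares of these terms sum to $\cO(|y-x|^2)$. Otherwise, both $|x-v|$ and $|y-v|$ are at most $3|y-x|$, and
\[
|c_{y,v}|=|G(y-v)-G(x-v)|\le\Big|\ln\frac{1+|y-v|^2}{1+|x-v|^2}\Big|\le\ln\Big(1+\frac{9|y-x|^2}{1+\min\{|x-v|,|y-v|\}^2}\Big).
\]
By \eqref{eq:logsum}, the squares of these terms also sum to $\cO(|y-x|^2)$. Hoeffding's inequality and a union bound now give $|\sum_v\varepsilon_vc_{y,v}|\le C\sqrt j\,|y-x|$ for all $y$, except with probability $2\cdot4^je^{-\Omega(C^2j)}$. For large $C$, this proves the claim.

With probability at least $1/4$, both \eqref{eq:good} and $\varepsilon_x=1$ hold. In that case $\underline F(x)=F(x)$, and $g(x)=F(x)/\lambda\in[-B/2,B/2]$. Changing $\varepsilon_x$ to $-1$ lowers $F(x)$ by $2G(0)=2j\ln2$. Since always $\underline F(x)\le F(x)$, and since $2G(0)/\lambda\le B/2$, this lowers $g(x)$ by at least $2G(0)/\lambda$.

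Let $g^\pm(x)$ be the value of $g(x)$ when $\varepsilon_x$ is set to $\pm1$. By monotonicity, $g^+(x)\ge g^-(x)$ always. Hence
\[
\E[\varepsilon_xg(x)]=\E\big[\one[\varepsilon_x=1]\,(g^+(x)-g^-(x))\big]\ge\frac14\cdot\frac{2j\ln2}{\lambda}=\frac{\ln 2}{4C}\sqrt j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}(b)]
Let $\xi_1,\dots,\xi_n$ be independent uniform signs. Let $\mathcal L$ be the class of $1$-Lipschitz functions $\varphi$ with $|\varphi|\le\sigma$. We subtract and add $\int\varphi f_t$ in each term. Jensen's inequality and the symmetry between $r_t$ and $s_t$ then give
\begin{equation}\label{eq:sym}
\E\sup_{\varphi\in\mathcal L}\sum_t\xi_t\varphi(r_t)\le\E\sup_{\varphi\in\mathcal L}\sum_t\xi_t\big(\varphi(r_t)-\varphi(s_t)\big)+\sigma\,\E\int\Big|\sum_t\xi_tf_t\Big|\le\Phi+\sqrt{\sigma n}.
\end{equation}
The last step also uses $\int f_t^2\le1/\sigma$.

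To bound the left side from below, condition on the requests. For a cell $Q$ of level $j$, let $\varepsilon_Q$ be the sign of $\sum_{t:\,r_t\in Q}\xi_t$, with ties broken by a fair coin. These signs are independent and uniform. Apply Lemma~\ref{lem:test} to them, and rescale by $2^{-j}$ so that $V$ becomes the set of cell centers. We obtain a $1$-Lipschitz function $\varphi$ with $|\varphi|\le2^{-j/2}\le\sigma$, provided $c_0\ge2$. Every point $x\in Q$ is within $2^{-j}$ of the center of $Q$, so
\[
\E[\varepsilon_Q\varphi(x)]\ge(c\sqrt j-1)2^{-j}.
\]
The right side is positive if $c_0$ is large enough.

Let $\kappa_Q=\E|\sum_{t:\,r_t\in Q}\xi_t|$. By Khintchine's inequality, $\kappa_Q\ge\sqrt{R(Q)/2}$. If $r_t\in Q$, then by symmetry the conditional expectation of $\xi_t$ given all cell signs is $\varepsilon_Q\kappa_Q/R(Q)$. Since $\varphi$ depends only on the cell signs,
\[
\E\Big[\sum_t\xi_t\varphi(r_t)\ \Big|\ r_1,\dots,r_n\Big]\ge(c\sqrt j-1)\,2^{-j}\sum_Q\sqrt{R(Q)/2}.
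\]
The count $R(Q)$ has mean $m=\mu(Q)$ and second moment at most $m^2+m$. H\"older's inequality gives $\E\sqrt{R(Q)}\ge m/\sqrt{m+1}\ge\sqrt m-1$. Therefore
\[
2^{-j}\sum_Q\E\sqrt{R(Q)}\ge H_j-2^j\ge H_j/2,
\]
where we used $2^j\le2^{J-\Lambda}\le\sigma\sqrt n/2$ and \eqref{eq:H}. Combining this with \eqref{eq:sym} and $\sqrt{\sigma n}\le H_j$ yields
\[
\Phi\ge\Big(\frac{c\sqrt j-1}{2\sqrt2}-1\Big)H_j .
\]
For large $c_0$, the right side is $\Omega(\sqrt j\,H_j)$.
\end{proof}

\section{Lower Bound}\label{sec:LB}

We now prove Theorem~\ref{thm:LB}. Our starting point is the lower bound of Peserico and Scquizzato for the line~\cite{PS23}. It has logarithmically many phases, each with fewer requests and a larger distance scale than the one before. The online algorithm pays about the same amount in every phase, while the optimum benefits from cancellation.

We need a smooth version of this construction whose random choices are not revealed by the samples. Suppose that a phase of $n_i$ requests has a pattern at scale $\ell_i$. It changes the count in a region of that size by about $n_i\ell_i^2$, whereas the sampling noise there is about $\ell_i\sqrt n$. The pattern stays hidden as long as $n_i\ell_i$ is at most a small multiple of $\sqrt n$. This still allows a cost of order $\sqrt n$ per phase.

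\subsection{The Instance}

Let $n$ be large, $W=\lfloor\sqrt n/24\rfloor$ and $m=\lfloor\log_4\sqrt n\rfloor$. For $i=1,\dots,m$, set
\[
\ell_i=4^{i-m},\qquad n_i=W/\ell_i .
\]
Then $\sum_{i\ge1}n_i\le n/72$. Let $n_0=n-\sum_{i\ge1}n_i$.

Each cell $Q$ of side $\ell_i$ receives an independent uniform sign $\varepsilon_Q$. The \emph{active half} of $Q$ is its left half if $\varepsilon_Q=1$, and its right half otherwise. Let $\theta_i$ equal $1$ on the active halves of the cells of side $\ell_i$, and $-1$ on the other halves. Define the densities
\[
p_0=1-\sum_{i=1}^m\frac{n_i}{n_0}\,\theta_i,\qquad p_i=1+\theta_i\quad(i\ge1).
\]
The requests arrive in phases $0,1,\dots,m$, and phase $i$ consists of $n_i$ requests with density $p_i$. All densities are at most $2$, we have $p_0\ge1/2$, and $\sum_{i\geq 0}n_ip_i=n$. Thus, for every choice of signs, the instance is $\frac12$-smooth and $\mu=nU$, where $U$ is the uniform distribution on the square.

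To choose the servers, apply Lemma~\ref{lem:flow} to all cells of levels $1,\dots,J$. The sum in that lemma telescopes to $\sum_{Q\text{ of level }J}N(Q)U_Q$, which is within $\cO(n2^{-J})$ of $N$ in the transport norm. By Cauchy--Schwarz, the right side of the lemma is $\cO(\sqrt{nJ})$. Hence any independent requests satisfy the known bound
\[
\E\|R-\mu\|\le\Phi\lesssim\sqrt{n\log n}.
\]
Applying this to uniform points, we can fix $n$ servers whose counting measure is within $\cO(\sqrt{n\log n})$ of $nU$. Applying it to our requests then gives
\begin{equation}\label{eq:optUB}
\opt\lesssim\sqrt{n\log n}\qquad\text{for every choice of signs}.
\end{equation}

\subsection{The Signs Stay Hidden}

The \emph{view} of the algorithm before phase $i$ consists of the pool of samples, the requests of phases $0,\dots,i-1$, and its own random bits.

\begin{lemma}\label{lem:hidden}
Let $i\ge1$ and let $Q$ be a cell of side $\ell_i$. The distributions of the view before phase $i$ given $\varepsilon_Q=1$ and given $\varepsilon_Q=-1$ have total variation distance at most $1/4$.
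\end{lemma}
\begin{proof}
It suffices to prove this with all other signs fixed. The sign $\varepsilon_Q$ appears in $p_0$ and in $p_i$. We change these two occurrences one after the other.

Changing it in $p_0$ alters that density by $2n_i/n_0$ in absolute value on $Q$. Since $p_0\ge1/2$, the $\chi^2$-divergence between the two versions is at most $8W^2/n_0^2$, and so is the Kullback--Leibler divergence. The change affects $2n_0$ independent points, namely the requests and samples of phase $0$. By Pinsker's inequality, the distribution of the view changes by at most $\sqrt{8W^2/n_0}\le4W/\sqrt n$.

Changing the sign in $p_i$ affects only the pool. Generate each sample of phase $0$ from $U$ with probability $1/2$, and from the density $2p_0-1$ otherwise. Let $X$ be the number of samples of the first kind in $Q$, and let $Y$ be the number of samples of phase $i$ in $Q$. Then $X\sim\mathrm{Bin}(n_0,\ell_i^2/2)$ and $Y\sim\mathrm{Bin}(n_i,\ell_i^2)$ are independent.

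Condition on $X$, $Y$ and all other samples; their joint distribution is unaffected by the change. The distribution of the remaining $X+Y$ unordered points is determined by the distribution of how many of them lie in the left half of $Q$, because given this number they are independent and uniform in their halves. The number is $\mathrm{Bin}(X,1/2)+Y$ for one sign and $\mathrm{Bin}(X,1/2)$ for the other. Shifting $\mathrm{Bin}(X,1/2)$ by one changes it in total variation by its largest point probability, which is at most $1/\sqrt{X+1}$. The second change therefore contributes at most
\[
\E Y\cdot\Big(\E\frac1{X+1}\Big)^{1/2}\le n_i\ell_i^2\sqrt{\frac2{n_0\ell_i^2}}\le\frac{2W}{\sqrt n}.
\]
The two contributions add up to at most $6W/\sqrt n\le1/4$.
\end{proof}

\subsection{The Online Cost}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
Fix a phase $i\ge1$ and a cell $Q$ of side $\ell_i$. Let $Z_Q^+$ and $Z_Q^-$ be the numbers of unused servers in the left and right half of $Q$ when the phase begins. They are determined by the view. The total number of unused servers equals the number of remaining requests, so
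\[
\sum_Q(Z_Q^++Z_Q^-)\le\sum_{i'\ge i}n_{i'}\le\tfrac43n_i .
\]

Call a request of phase $i$ \emph{expensive} if it is matched at distance at least $\ell_i/64$. The points of the active half that are at least this far from its boundary make up a fraction $\frac{15}{16}\cdot\frac{31}{32}>0.9$ of that half. Given the signs and the view, at least $\kappa=0.9\,n_i\ell_i^2$ requests of the phase land on such points in expectation. Each of them is expensive unless it uses a server in the active half. With $Y^\pm=\min\{\kappa,Z_Q^\pm\}$, the expected number of expensive requests in $Q$ is therefore at least $\kappa-\E Y^{\varepsilon_Q}$.

By Lemma~\ref{lem:hidden}, conditioning on either value of $\varepsilon_Q$ changes the unconditional distribution of the view by at most $1/8$ in total variation. Since $Y^\pm\in[0,\kappa]$,
\[
\E Y^{\varepsilon_Q}=\tfrac12\E[Y^+\mid\varepsilon_Q=1]+\tfrac12\E[Y^-\mid\varepsilon_Q=-1]\le\tfrac12\E[Z_Q^++Z_Q^-]+\kappa/8 .
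\]
Summing over $Q$, the phase has at least $(\frac78\cdot0.9-\frac23)n_i\ge n_i/10$ expensive requests in expectation. Its expected cost is thus at least $n_i\ell_i/640=W/640$.

Over all phases, the algorithm pays at least $mW/640=\Omega(\sqrt n\log n)$ in expectation. This is an average over the signs, so some fixed choice of signs forces at least this expected cost. For that instance, \eqref{eq:optUB} shows that the competitive ratio is $\Omega(\sqrt{\log n})$.
\end{proof}

\end{document}
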